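\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathfrak F}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbV}{\mathbb V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Reconstructing space from the component graph]{Reconstructing space from the component graph of the uniform spanning forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Contract each tree of the uniform spanning forest of $\Z^d$ to a point and keep only the resulting abstract graph. This \emph{component graph} is complete when $5\leq d\leq 8$, and Hutchcroft and Peres showed that it determines $d$ when $d\geq 9$. We prove that when $d\geq 9$ it also determines where the trees are: every isomorphism between two typical component graphs is induced by a map of $\Z^d$ that preserves Euclidean distances up to a sublinear error. On general transitive graphs of polynomial growth of degree at least $9$, every isomorphism is induced by a map that is bi-Lipschitz up to a sublinear error, so that the component graph determines the asymptotic cone. For example, the component graphs of $\Z^9$ and of the product of $\Z^5$ with the Heisenberg group have the same ubiquitous subgraphs, but neither is isomorphic to a subgraph of the other.
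\end{abstract}

\maketitle

\section{Introduction}

Choose a spanning tree of a large box in $\Z^d$ uniformly at random and let the box grow. Pemantle \cite{Pem} showed that these trees converge in law to a random subgraph of $\Z^d$, the \textbf{uniform spanning forest} (USF), which is a single tree when $d\leq4$ and has infinitely many trees when $d\geq 5$. The theory was extended to general graphs by Benjamini, Lyons, Peres, and Schramm \cite{BLPS}. We shall work on transitive graphs that are \textbf{$d$-dimensional}, meaning that a ball of radius $R$ has order $R^d$ vertices. On such graphs the limit does not depend on the boundary conditions.

When there are many trees, one would like to know how they fit together. Given a forest $\F$ and an integer $r\geq1$, the \textbf{component graph} $\cC_r(\F)$ is the simple graph whose vertices are the trees of $\F$, two trees being adjacent if they come within distance $r$ of each other. Benjamini, Kesten, Peres, and Schramm \cite{BKPS} proved that on $\Z^d$ the graph $\cC_1(\F)$ has diameter $\lceil (d-4)/4\rceil$. In particular it is complete when $5\leq d\leq 8$. Hutchcroft and Peres found much finer information in it. A finite graph with some marked vertices is \emph{ubiquitous} if it can be mapped into the component graph with any prescribed distinct images for the marked vertices.

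\begin{thm*}[Hutchcroft and Peres \cite{HP}]
On a $d$-dimensional transitive graph with $d\geq9$, the set of graphs that are ubiquitous in $\cC_r(\F)$ almost surely depends only on $d$. Different values of $d\geq 9$ give different sets.
\end{thm*}

Thus the component graph knows the dimension. One might expect it to know little else. It has bounded diameter, it contains every finite graph as a subgraph, and each of its vertices stands for an infinite fractal that is woven through the others at every scale. Hutchcroft and Peres suggested that most of its properties should depend only on $d$, although they doubted that different graphs of the same dimension could have isomorphic component graphs \cite[Section 6.2]{HP}. In this paper we show that, as soon as it stops being complete, the component graph encodes the whole large-scale picture of the forest and of the space that the forest fills.

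To state this, write $T_x$ for the tree containing the vertex $x$, and $B(o,R)$ for the ball of radius $R$ around a base vertex $o$. A nonnegative function $h$ on the vertices of a $d$-dimensional graph is \textbf{tight} if
\[
\lim_{t\to\infty}\limsup_{R\to\infty}R^{-d}\,\bigl|\{x\in B(o,R):h(x)>t\}\bigr|=0 .
\]
Let $\phi$ map the trees of a forest $\F_1$ to the trees of a forest $\F_2$. We say that a map $\Phi$ between the underlying vertex sets \textbf{induces} $\phi$ if
\[
x\longmapsto \dist\bigl(\Phi(x),\phi(T_x)\bigr)
\]
is tight. In words, $\Phi$ carries each tree onto its partner, with an error that is bounded at most points. Our main result is the following.

\begin{thm}\label{thm:euclid}
Let $d\geq9$ and $r\geq1$. There is a set $\Omega$ of spanning forests of $\Z^d$, of full probability under the USF, with the following property. If $\F_1,\F_2\in\Omega$, then every graph isomorphism $\phi:\cC_r(\F_1)\to\cC_r(\F_2)$ is induced by a map $\Phi:\Z^d\to\Z^d$ such that
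\[
\max_{x,y\in B(o,R)}\Bigl|\,\|\Phi(x)-\Phi(y)\|-\|x-y\|\,\Bigr|=o(R)\qquad\text{as }R\to\infty,
\]
where $\|\cdot\|$ is the Euclidean norm.
\end{thm}

No relation between the two forests is assumed, so the theorem applies to every coupling of two USFs. It can be read as a reconstruction theorem. Given only the abstract graph, choose any forest in $\Omega$ that realises it. In a large ball, this forest reproduces the true positions of the trees, up to a Euclidean isometry and a sublinear error. Exact reconstruction of the forest is impossible, since rewiring the inside of a tree does not change the component graph. The condition $d\geq9$ is sharp: when $5\leq d\leq8$, every permutation of the trees is an automorphism.

\subsection{General graphs of polynomial growth}

A $d$-dimensional transitive graph $\bbG$ is quasi-isometric to a finitely generated nilpotent group \cite{Tro}. Its asymptotic cones are therefore bi-Lipschitz equivalent to a Carnot group $N(\bbG)$ of homogeneous dimension $d$ \cite{Pan83}. This group is $\R^d$ exactly when $\bbG$ is quasi-isometric to $\Z^d$.

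For each $\bbG$ of dimension at least $9$ and each $r\geq 1$, we will define a set $\Omega(\bbG,r)$ of spanning forests that has full probability under the USF. In the next two theorems, $\bbG_i$ is a transitive graph of dimension $d_i\geq9$, $r_i\geq1$, and $\F_i\in\Omega(\bbG_i,r_i)$ for $i=1,2$.

\begin{thm}\label{thm:general}
Every isomorphism $\phi:\cC_{r_1}(\F_1)\to\cC_{r_2}(\F_2)$ is induced by a map $\Phi$ such that
\[
C^{-1}\dist(x,y)-o(R)\leq\dist\bigl(\Phi(x),\Phi(y)\bigr)\leq C\dist(x,y)+o(R)
\]
uniformly in $x,y\in B(o_1,R)$, and such that every vertex of $B(o_2,R)$ is within distance $o(R)$ of the image of $\Phi$. The constant $C$ depends only on $\bbG_1,\bbG_2,r_1$ and $r_2$.
\end{thm}

\begin{thm}\label{thm:cone}
Suppose that $d_1\geq d_2$ and that $\cC_{r_1}(\F_1)$ is isomorphic to a subgraph of $\cC_{r_2}(\F_2)$, not necessarily induced. Then $d_1=d_2$, and the Carnot groups $N(\bbG_1)$ and $N(\bbG_2)$ are isomorphic.
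\end{thm}

In particular, for $d\geq 9$ the component graph of $\Z^d$ can be isomorphic to that of another $d$-dimensional transitive graph only if that graph is quasi-isometric to $\Z^d$. Since all these component graphs have the same finite subgraphs, Theorem~\ref{thm:cone} cannot be proved by exhibiting a finite obstruction.

The closest earlier work is \cite{HP}, whose power counting we adapt in Section~\ref{sec:local}. Other work on the arrangement of the trees concerns the indistinguishability of tuples of trees \cite{Hind} and the graph induced by a single tree \cite{LPS,LLP}. Our notion of a rigid graph is modelled on the count matroids of rigidity theory \cite{LY} and on the rigid extensions of Shelah and Spencer \cite{SS}. Maps as in Theorem~\ref{thm:general} are the sublinear bi-Lipschitz equivalences of Cornulier \cite{Cor}. Our passage from moment bounds to asymptotic cones is in the spirit of Austin's theorem on integrable measure equivalence \cite{Aus}, although we do not use that theorem.

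\subsection{Organisation}
Section~\ref{sec:background} collects the results that we quote and proves two lemmas on finite graphs. Section~\ref{sec:sketch} is an informal outline. Section~\ref{sec:moments} contains the probabilistic estimates, each of which concerns a single forest. In Section~\ref{sec:proofs} we combine them to prove the three theorems. Section~\ref{sec:closing} describes what remains open.

\section{Background, definitions, and preliminaries}\label{sec:background}

\subsection{Basic notation}
Throughout, $\bbG$ is a simple $d$-dimensional transitive graph with $d\geq9$, with vertex set $\bbV$ and USF $\F$, and $\cC=\cC_r(\F)$. We put $|x|=\dist(o,x)$ and $\langle xy\rangle=\dist(x,y)+1$. The symbols $\preceq$ and $\succeq$ denote inequalities up to positive constants that depend only on the data fixed at the time.

A measurable function $h(x)=h(x,\F)$ is \textbf{stationary} if $h(\gamma x,\gamma\F)=h(x,\F)$ for every automorphism $\gamma$ of $\bbG$. We then write $\E h$ for $\E h(o)$. By the Borel--Cantelli lemma, a stationary function $h\geq0$ with $\E h^{2d+2}<\infty$ almost surely satisfies
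\begin{equation}\label{eq:BC}
h(x)\leq|x|^{1/2}\quad\text{for all but finitely many }x.
\end{equation}

\subsection{Graphs of polynomial growth}
Being quasi-isometric to a nilpotent group, $\bbG$ is one-ended and its cycle space is generated by cycles of bounded length. By a theorem of Tim\'ar \cite{Tim}, there is therefore a constant $t_0$ with the following property. If $A\subset\bbV$ is finite and both $A$ and its complement are connected, then any two vertices of the outer vertex boundary of $A$ are joined by a sequence of vertices of that boundary, with steps of length at most $t_0$.

We also need a Poincar\'e inequality. Let $\Phi$ map $B(x,2\rho+1)$ to a metric space, and let $g(v)=\max_{v'\sim v}\dist(\Phi(v),\Phi(v'))$. Then
\begin{equation}\label{eq:poincare}
\sum_{y,z\in B(x,\rho)}\dist\bigl(\Phi(y),\Phi(z)\bigr)\preceq\rho^{d+1}\sum_{v\in B(x,2\rho)}g(v)\qquad(\rho\geq1).
\end{equation}
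Indeed, join each pair of vertices at distance at most $2\rho$ by a uniformly random geodesic. Since $\bbG$ is amenable, the mass-transport principle holds \cite[Chapter 8]{LP}. It shows that the expected number of these geodesics through a given vertex is at most $(2\rho+1)|B(o,2\rho)|$.

\begin{lem}\label{lem:ergodic}
Let $h\geq0$ be stationary with $\E h<\infty$. Almost surely, for every $A<\infty$, all sufficiently large $\rho$, and all $x$ with $|x|\leq A\rho$,
\[
\sum_{y\in B(x,\rho)}h(y)\leq C\rho^d\,\E h,
\]
where $C$ depends only on $\bbG$.
\end{lem}

\begin{proof}
Fix $A$. For each $n$ there are boundedly many balls of radius $2^{n+1}$, centred in $B(o,A2^n)$, such that every ball in the statement with $2^{n-1}<\rho\leq2^n$ lies in one of them. Arrange these balls into boundedly many sequences indexed by $n$. Lifted to the automorphism group, each sequence is a F{\o}lner sequence \cite{Tes}. It is tempered because its first $n$ terms lie in a ball of radius $O(2^n)$. The USF is ergodic \cite{BLPS}, so Lindenstrauss's pointwise ergodic theorem \cite{Lin} shows that the averages of $h$ along each sequence converge to $\E h$.
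\end{proof}

Applying the lemma to the indicators of $\{h>t\}$ shows that every finite stationary function is almost surely tight.

\subsection{Connectivity estimates}
The \textbf{spread} $\langle A\rangle$ of a finite set of vertices is the minimum of $\prod\langle xy\rangle$ over all abstract trees with vertex set $A$, the product being over the edges of the tree.

\begin{thm}[\cite{BKPS}; see also {\cite[Theorem 2.1]{HP}}]\label{thm:BKPS}
A set $A$ of vertices lies in a single tree of $\F$ with probability at most $C\langle A\rangle^{4-d}$, where $C$ depends only on $\bbG$ and $|A|$. On $\Z^d$ we also have $\P(T_x=T_y)\succeq\langle xy\rangle^{4-d}$.
\end{thm}

Every tree of $\F$ is one-ended \cite{BLPS}. The \textbf{future} of $x$ is the unique infinite simple path in $\F$ starting at $x$, and the \textbf{past} of $x$ is the set of vertices whose future contains $x$.

\begin{thm}[Hutchcroft {\cite[Theorem 1.1]{Huniv}}]\label{thm:past}
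The probability that the past of a vertex contains a simple path of $\F$ of length $n$ is at most $C/n$.
\end{thm}

The USF is negatively associated \cite{FM,LP}: for increasing events that depend on pairwise disjoint finite sets of edges, the probability of the intersection is at most the product of the probabilities. The same holds for decreasing events.

\begin{lem}\label{lem:disjoint}
Let $A_1,\dots,A_n$ be sets of at most $k$ vertices each. The probability that $\F$ has pairwise disjoint subtrees containing $A_1,\dots,A_n$ respectively is at most $C^n\prod_i\langle A_i\rangle^{4-d}$, where $C$ depends only on $\bbG$ and $k$.
\end{lem}

\begin{proof}
Sum over disjoint finite subtrees $S_i$ of $\bbG$ such that $S_i$ contains $A_i$ and has all its leaves in $A_i$. By negative association the probability is at most $\prod_i\sum_{S_i}\P(S_i\subseteq\F)$. For each $i$ a forest contains at most one such $S_i$, so the $i$th sum is the probability that $A_i$ lies in a single tree. Now apply Theorem~\ref{thm:BKPS}.
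\end{proof}

\subsection{Contacts}
A \textbf{contact} of an edge $e=\{T,T'\}$ of $\cC$ is a pair $\{u,v\}$ with $u\in T$, $v\in T'$ and $\dist(u,v)\leq r$. We say that it lies in a set if both of its vertices do. Each vertex belongs to at most $|B(o,r)|$ contacts. Let $\mu(e)$ be the number of contacts of $e$. Let $\mu_\rho(x)$ be the largest value of $\mu(e)$ among the edges having a contact in $B(x,\rho)$, or $1$ if there are no such edges. By Lemma~\ref{lem:disjoint} and the inequality $2(d-4)>d$, for every $k$ we have
\begin{equation}\label{eq:mu}
\E\mu_\rho^k\preceq1+\sum_{x_1,\dots,x_k}\langle\{o,x_1,\dots,x_k\}\rangle^{8-2d}\preceq\Bigl(\sum_x\langle ox\rangle^{8-2d}\Bigr)^k<\infty .
\end{equation}
In particular, every edge has finitely many contacts. For each edge $e$ we fix an arbitrary vertex $\ell(e)$ of one of its contacts, and call it the \textbf{location} of $e$.

\subsection{Rigid graphs}
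Let $F$ be a finite nonempty set of edges of a simple graph, and let $V(F)$ be the set of their endpoints. For a partition $P$ of $F$, let $\deg_P(v)$ be the number of parts that contain an edge at $v$, and put
\[
I(P)=\sum_{v\in V(F)}(\deg_P(v)-1).
\]
Let $\theta=19/10$. We call $F$ \textbf{rigid} if $I(P)\geq\theta(|P|-1)$ for every partition $P$ of $F$. Equivalently, with $f(F)=|V(F)|-\theta$, no partition has $\sum_{F'\in P}f(F')<f(F)$. All that matters about $\theta$ is that $d/(d-4)\leq 9/5<\theta<2$.

A \textbf{rigid decomposition} of $F$ is a partition $P$ that minimises $\sum_{F'\in P}f(F')$ and, subject to this, has as few parts as possible. Its parts are rigid, since otherwise we could subdivide one of them. Every subfamily $P'\subseteq P$ with at least two members satisfies
\begin{equation}\label{eq:sparse}
I(P')<\theta(|P'|-1),
\end{equation}
since otherwise we could merge its members. In particular, two parts have at most one common vertex. Hence an edge of $F$ that joins two vertices of a part belongs to that part.

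\begin{lem}\label{lem:union}
If two rigid sets have at least two common vertices, then their union is rigid.
\end{lem}

\begin{proof}
Let $P$ be a rigid decomposition of $F_1\cup F_2$, and let $P'$ consist of the parts that meet $F_1$. Applying the rigidity of $F_1$ to the restriction of $P$ to $F_1$ gives $I(P')\geq\theta(|P'|-1)$, so $|P'|=1$ by \eqref{eq:sparse}. Thus $F_1$ lies in a single part, and so does $F_2$. These two parts have two common vertices, so they coincide.
\end{proof}

\begin{lem}\label{lem:cross}
Let $P$ be a rigid decomposition of $F$ and let $n=|V(F)|$. Assign to each vertex $v$ a part $c(v)$ that has the largest number of vertices among the parts containing $v$. Then at most $80\,n\log_2n$ edges $uv\in F$ have $c(u)\neq c(v)$.
\end{lem}

\begin{proof}
We have $f(F')\geq|V(F')|/20$ for every part, and $\sum_{F'\in P}f(F')\leq f(F)\leq n$. So the family $P_j$ of parts with at least $2^j$ vertices has at most $20n2^{-j}$ members. Consider the pairs $(v,F')$ with $F'\in P_j$, $v\in V(F')$ and $F'\neq c(v)$. Since $c(v)\in P_j$ for each such $v$, their number is $I(P_j)$, which is at most $40n2^{-j}$ by \eqref{eq:sparse}.

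An edge $uv\in F'$ with $c(u)\neq c(v)$ has an endpoint, say $u$, with $c(u)\neq F'$. Charge the edge to $(u,F')$. If $2^j\leq|V(F')|<2^{j+1}$, then this pair is charged at most $2^{j+1}$ times. Summing over $1\leq j\leq\log_2n$ gives the claim.
\end{proof}

\section{Sketch of the proof}\label{sec:sketch}

Nothing in this section is used later. A tree occupies all scales, so it has no position for an isomorphism to respect. We use rigid subgraphs instead. A first moment computation shows that a rigid subgraph of $\cC$ can hardly be pulled apart: after a bounded number of its trees are removed, each remaining connected piece has all its edges close together. Since rigidity is a property of the abstract graph, this also applies to the image of a rigid subgraph under any embedding $\phi$.

Next we show that rigid subgraphs are everywhere. A large ball typically meets few trees, and two trees touch at few places. Together with Lemma~\ref{lem:cross} and isoperimetry, this forces the trees of the ball to contain a rigid subgraph that covers almost all of the ball, even after a few trees are removed. The centres of such balls form a highly supercritical percolation process.

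We define $\Phi(x)$ to be the place where the image of the rigid subgraph around $x$ concentrates. The increments of $\Phi$ are controlled by a stationary function of the second forest with high moments, and a Morrey-type inequality then shows that $\Phi$ is Lipschitz at large scales. The same construction applied to $\phi^{-1}$ gives an approximate inverse.

To obtain isometries in $\Z^d$, we find a statistic of ellipsoids that $\phi$ must preserve, that obeys a law of large numbers, and that distinguishes round ellipsoids from thin ones. The differential of any scaling limit of $\Phi$ then lies in a bounded group containing the symmetries of the cube, and hence is orthogonal.

\section{Moment estimates}\label{sec:moments}

\subsection{Rigid subgraphs are localised}\label{sec:local}
Let $F$ be a finite set of edges of $\cC$, and let a point $y_e\in\bbV$ be given for each $e\in F$. The \textbf{$R$-clusters} of $F$ are the classes of the equivalence relation generated by $\dist(y_e,y_{e'})\leq R$. A tree is \textbf{split} at scale $R$ if it is incident to edges of $F$ in two different $R$-clusters. A tree that is split at some scale is split at all smaller scales.

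For integers $n,K\geq1$, let $w_{n,K}(y)$ be the least $R\in\{1,2,4,\dots\}$ with the following property, or $\infty$ if there is no such $R$. Whenever $F$ is a rigid set of at most $n$ edges, each $y_e$ is a vertex of a contact of $e$, and some $y_e$ equals $y$, at most $K$ trees are split at scale $R$. This is a stationary function.

\begin{prop}\label{prop:local}
We have $\P(w_{n,K}(o)>R)\leq CR^{-K/8}$ for all $R\geq1$, where $C=C(\bbG,r,n,K)$.
\end{prop}

\begin{proof}
We may take $R=2^J$. There are finitely many graphs with at most $n$ edges and no isolated vertices, so we may fix an abstract rigid graph $F$ and the edge whose point is $o$. Given points $(y_e)_{e\in F}$, let $P_j$ be the partition of $F$ into $2^j$-clusters, for $j\geq0$.

For these points to come from a copy of $F$ in $\cC$, there must be distinct trees $(T^v)_{v\in V(F)}$ such that $T^v$ passes within distance $r$ of each point of $A_v=\{y_e:e\ni v\}$. Every spanning tree of $A_v$ has at least $\deg_{P_j}(v)-1$ edges of length greater than $2^j$. By Lemma~\ref{lem:disjoint}, the probability of this event is therefore
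\[
\preceq\prod_v\langle A_v\rangle^{4-d}\preceq2^{-(d-4)\sum_jI(P_j)}.
\]
On the other hand, a minimal spanning tree of the points $(y_e)$ has exactly $|P_j|-1$ edges of length greater than $2^j$. Placing the points one at a time along this tree shows that the number of configurations giving rise to a given sequence $(P_j)$ is $\preceq2^{d\sum_j(|P_j|-1)}$. Rigidity and $d\geq9$ give
\[
(d-4)I(P_j)-d(|P_j|-1)\geq\frac{9d-76}{19}\,I(P_j)\geq\frac14I(P_j).
\]

If more than $K$ trees are split at scale $2^J$, then $I(P_j)>K$ for all $j\leq J$. The required probability is thus
\[
\preceq2^{-KJ/8}\sum_{(P_j)}2^{-\frac18\sum_jI(P_j)}.
\]
A sequence $(P_j)$ is determined by the chain of nontrivial partitions that it visits, for which there are boundedly many choices, and by the number of steps spent at each of them. Each nontrivial partition has $I\geq1$ by rigidity, so the last sum converges.
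\end{proof}

\subsection{Rigid subgraphs are everywhere}\label{sec:good}
Let $L$ be a large integer. We call a vertex $x$ \textbf{good} if the following hold, and \textbf{bad} otherwise.
\begin{enumerate}
\item[(a)] At most $L^{d-3/2}$ trees meet $B(x,3L)$.
\item[(b)] No tree has more than $L^{d-1}$ vertices in $B(x,3L)$.
\item[(c)] No two distinct trees are joined by more than $L^{1/4}$ edges of $\bbG$ inside $B(x,3L)$.
\end{enumerate}

\begin{lem}\label{lem:giant}
Fix $K$ and let $L$ be sufficiently large. For every good vertex $x$ there is a rigid set $F_x$ of edges of $\cC$ with the following properties.
\begin{enumerate}
\item An edge belongs to $F_x$ if and only if it joins two trees of $V(F_x)$ and has a contact in $B(x,3L)$.
\item For every set $S$ of at most $2K$ trees, the graph $F_x-S$ has a connected component $G_x(S)$ whose trees cover all but $L^{d-1/8}$ vertices of $B(x,L)$.
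\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $B(x,3L)$ is coloured so that the number of edges of $\bbG$ in it whose endpoints have different colours is $\preceq L^{d-5/4}\log L$. Applying \eqref{eq:poincare} with the discrete metric on the colours shows that some colour covers all but $L^{d-1/8}$ vertices of $B(x,L)$, provided that $L$ is large. We use this twice.

Let $F$ be the set of edges of $\cC$ that have a contact in $B(x,3L)$. By (b) at least two trees meet this ball, so $V(F)$ is exactly the set of trees that meet it. Take a rigid decomposition of $F$, and give the vertex $v$ the colour $c(T_v)$ from Lemma~\ref{lem:cross}. By that lemma, (a) and (c), the number of bichromatic edges is $\preceq L^{d-5/4}\log L$. Let $F_x$ be the dominant colour. It is rigid, and it satisfies (1) because it is a part of the decomposition.

Given $S$, recolour the vertices of colour $F_x$. If $T_v\in S$, give $v$ the colour $T_v$. Otherwise, colour $v$ by the component of $F_x-S$ containing $T_v$. By (1), each newly bichromatic edge joins a tree of $S$ to another tree, and by (a) and (c) there are at most $2KL^{d-5/4}$ such edges. So there is again a dominant colour. It must be one of the new colours, and by (b) it is not a single tree.
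\end{proof}

Goodness is not a local property, because distant parts of the forest decide which vertices are in the same tree. The next lemma provides a substitute for independence. Put $Q_z=B(z,4L)$ and $\omega(z,z')=(1+\dist(z,z')/L)^{-5}$. A finite set $Z\subset\bbV$ is \textbf{sparse} if its points are at mutual distance at least $20L$ and $\sum_{z'\in Z}\omega(z,z')\leq2$ for every $z\in Z$. Subsets of sparse sets are sparse.

\begin{lem}\label{lem:multi}
There is a function $\eps(L)\to0$ such that, for every sparse set $Z$, the probability that $B(z,L)$ contains a bad vertex for every $z\in Z$ is at most $\eps(L)^{|Z|}$.
\end{lem}

\begin{proof}
If $B(z,L)$ contains a bad vertex, then one of (a), (b), (c) fails with $Q_z$ in place of $B(x,3L)$. The same condition fails for at least a third of the points of $Z$, and $Z$ has $2^{|Z|}$ subsets. It therefore suffices to prove a bound of the stated form for each condition separately.

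\emph{Condition (a).} Let $X_z$ be the number of components of the restriction of $\F$ to $B(z,8L)$ that meet $Q_z$. This is at least the number of trees that meet $Q_z$. Each such component contains the first $4L$ steps of the future of a vertex of $Q_z$, and so contains at least $2L$ vertices whose past contains a path of length $2L$. By Theorem~\ref{thm:past}, $\E X_z\preceq L^{d-2}$, and hence $\P(X_z>L^{d-3/2})\preceq L^{-1/2}$. These events are decreasing and depend on disjoint sets of edges, so negative association gives the claim.

\emph{A chopping argument.} Let $k=20d^2$, and let $\Delta$ be the degree of $\bbG$. A finite set of at least $k$ marked vertices in one tree can be partitioned into groups, of sizes between $k$ and $(\Delta+1)k$, that lie in disjoint subtrees. To see this, root a finite subtree containing the marks. Repeatedly cut off a minimal descendant subtree with at least $k$ marks, and attach whatever is left at the end to the last piece cut off.

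Let $J=Z\times\{1,\dots,k\}$, and consider tuples $\mathbf x=(x_a)_{a\in J}$ of distinct vertices with $x_{(z,i)}\in Q_z$. For $a=(z,i)$ and $a'=(z',i')$ write $\omega(a,a')=\omega(z,z')$. Let $\mathbf f$ range over the rooted forests on $J$ with at most $|J|/k$ roots, let $\mathbf f(a)$ be the parent of $a$, and put
\[
W_{\mathbf f}(\mathbf x)=\prod_{a\text{ not a root}}\langle x_a\,x_{\mathbf f(a)}\rangle^{4-d}.
\]
Chopping and Lemma~\ref{lem:disjoint} show that
\begin{equation}\label{eq:chop}
\P\bigl(\text{for each $z$, the points $x_{(z,i)}$ lie in a common tree}\bigr)\leq C^{|J|}\sum_{\mathbf f}W_{\mathbf f}(\mathbf x).
\end{equation}
Here and in the rest of the proof, $C$ does not depend on $L$ or $Z$. Since $Z$ is sparse, we also have
\begin{equation}\label{eq:parents}
\sum_{\mathbf f}\ \prod_{a\text{ not a root}}\omega(a,\mathbf f(a))\leq(1+2k)^{|J|}.
\end{equation}

\emph{Condition (b).} If $y\in Q_{z'}$, then $\sum_{x\in Q_z}\langle xy\rangle^{4-d}\preceq L^4\omega(z,z')$. Sum $W_{\mathbf f}$ over $\mathbf x$ one leaf at a time, each root contributing $O(L^d)$, and then use \eqref{eq:parents}. This shows that the expected number of tuples for which the event in \eqref{eq:chop} holds is at most $(CL^{4+d/k})^{|J|}$. If (b) fails in every $Q_z$, then there are at least $(L^{d-1}/2)^{|J|}$ such tuples. Markov's inequality gives the claim, since $4+d/k<d-1$.

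\emph{Condition (c).} Let $\eta=1/(5d)$. If (c) fails in $Q_z$ and $L$ is large, then two distinct trees are joined in $Q_z$ by $k$ edges at mutual distance at least $L^\eta$. If this happens for every $z$, then we can colour the trees red and blue so that, for at least half of the points $z$, the two trees have different colours. At the cost of a factor $2^{|Z|}$, we may fix this half and rename it $Z$.

Let $x_a$ be the red endpoints of the chosen edges. Chop the red trees and the blue trees, and apply Lemma~\ref{lem:disjoint} to all the groups at once. Each blue endpoint is a neighbour of the corresponding $x_a$, so the probability is at most
\[
C^{|J|}\sum_{\mathbf f,\mathbf f'}\sum_{\mathbf x}W_{\mathbf f}(\mathbf x)W_{\mathbf f'}(\mathbf x)\leq C^{|J|}\Bigl[\sum_{\mathbf f}\Bigl(\sum_{\mathbf x}W_{\mathbf f}(\mathbf x)^2\Bigr)^{1/2}\Bigr]^2,
\]
where $\mathbf x$ now ranges over the $L^\eta$-separated tuples. Since $d\geq9$, for $y\in Q_{z'}$ we have
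\[
\sum_{x\in Q_z:\ \dist(x,y)\geq L^\eta}\langle xy\rangle^{8-2d}\preceq L^{-\eta}\omega(z,z')^2 .
\]
Summing one leaf at a time and using \eqref{eq:parents} bounds the probability by $(CL^{-\eta+(d+1)/k})^{|J|}\leq(CL^{-\eta/2})^{|J|}$.
\end{proof}

\begin{prop}\label{prop:perc}
For all sufficiently large $L$ there are an automorphism-equivariant set $\cG$ of good vertices and a stationary function $D\geq1$, all of whose moments are finite, such that the following holds almost surely. To each $x\in\bbV$ we can assign a vertex $\bar x\in\cG\cap B(x,D(x))$, with $\bar x=x$ when $x\in\cG$, so that whenever $x\sim x'$, the vertices $\bar x$ and $\bar x'$ are joined by a sequence in $\cG\cap B(x,D(x))$ with steps of length at most $t_0$. Moreover, $\P(o\notin\cG)\to0$ as $L\to\infty$.
\end{prop}

\begin{proof}
We use a dyadic tree embedding, as in \cite{Rath}. Let $L_n=100^nL$, and fix a maximal $L_n$-separated set $\mathcal N_n\subset\bbV$ for each $n\geq0$. For $z\in\mathcal N_n$, let $\mathcal A_n(z)$ be the event that a connected set of bad vertices meets both $B(z,L_n)$ and the complement of $B(z,3L_n)$.

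If $n\geq1$ and this event occurs, then the set has vertices at distances $3L_n/2$ and $5L_n/2$ from $z$. So $\mathcal A_{n-1}(z')$ and $\mathcal A_{n-1}(z'')$ occur for two points $z',z''\in\mathcal N_{n-1}\cap B(z,3L_n)$ at distance at least $98L_{n-1}$ from each other. There are boundedly many choices for this pair. Iterating produces a set $Z$ of $2^n$ points, one of at most $C^{2^n}$ possible sets, each of whose points has a bad vertex within distance $L$. Two of these points whose last common ancestor is at level $j$ are at distance at least $90L_{j-1}$, so $Z$ is sparse. Lemma~\ref{lem:multi} now gives
\begin{equation}\label{eq:cross}
\P(\mathcal A_n(z))\leq(C\eps(L))^{2^n}.
\end{equation}
Take $L$ so large that $C\eps(L)\leq1/2$. Then every connected component $A$ of the set of bad vertices is finite.

Let the \emph{hull} $\hat A$ be the union of $A$ with the finite components of its complement. Every vertex lies on a bi-infinite geodesic, so every vertex of $\hat A$ is within distance $\diam A$ of $A$. Hence, if $o\in\hat A$, either there is a bad vertex within distance $6L$ of $o$, or $6L_n<\diam A\leq600L_n$ for some $n\geq0$ and $\mathcal A_n(z)$ occurs for one of the boundedly many points $z\in\mathcal N_n\cap B(o,601L_n)$. By \eqref{eq:cross} and Lemma~\ref{lem:multi}, the largest diameter of a hull containing $o$ has a stretched exponential tail, and the probability that $o$ lies in some hull tends to zero as $L\to\infty$.

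Let $\cG$ be the set of vertices that lie in no hull. Let $D(x)$ be $2$ plus the largest diameter of a hull containing $x$ or a neighbour of $x$, with $D(x)=2$ if there is no such hull. Any two hulls are nested or disjoint. The outer boundary of a maximal hull $\hat A$ lies in $\cG$: its vertices are good, and another hull containing one of them would contain $\hat A$. For all $x$ in a maximal hull, let $\bar x$ be one fixed vertex of its outer boundary. The required sequences exist by the definition of $t_0$.
\end{proof}

\subsection{A statistic that detects shape}\label{sec:shape}
In this subsection $\bbG=\Z^d$, and $|A|$ denotes the volume of a set $A\subset\R^d$. Give each vertex $x$ the \textbf{mass} $m(x)=\sum1/\mu(e)$, where the sum is over the contacts containing $x$ and $e$ is the edge to which the contact belongs. Thus each edge of $\cC$ deposits unit mass on each of its two trees. The function $m$ is bounded and stationary, and $\bar m=\E m>0$. For a bounded set $A\subset\R^d$ with null boundary and $s\in\{1,2,4,\dots\}$, put
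\[
m_T(A)=\sum_{x\in T\cap A}m(x),\qquad\Theta_s(A)=s^{-d}\sum_T\min\{m_T(sA),s^4\},\qquad\vartheta_s(A)=\E\Theta_s(A),
\]
where $T$ ranges over the trees. Since $m$ is bounded,
\begin{equation}\label{eq:cont}
\limsup_{s\to\infty}|\Theta_s(A)-\Theta_s(A')|\preceq|A\triangle A'|,
\end{equation}
and the same holds for $\vartheta_s$. Also, $\vartheta_s$ is invariant under signed permutations of the coordinates, and $\vartheta_s(A+a)-\vartheta_s(A)\to0$ for every $a\in\R^d$.

\begin{lem}\label{lem:lln}
Almost surely, $\Theta_s(A)-\vartheta_s(A)\to0$ for every ellipsoid $A$.
\end{lem}

\begin{proof}
By \eqref{eq:cont} it suffices to treat a fixed $A$. Let $m^t(x)$ be the conditional expectation of $m(x)$ given the states of the edges in $B(x,t)$, taken to be zero on configurations of probability zero. Then $\E|m-m^t|\to0$ as $t\to\infty$. By the ergodic theorem, it suffices to prove the lemma with $m^t$ in place of $m$, for each fixed $t$.

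Let $S=s^{1+1/(2d)}$. Define $\tilde\Theta_s$ like $\Theta_s(A)$, but with the components of the restriction of $\F$ to $B(o,S)$ in place of the trees. For $a,b\geq0$ and $c>0$ we have $0\leq\min\{a,c\}+\min\{b,c\}-\min\{a+b,c\}\leq ab/c$. Hence $|\Theta_s(A)-\tilde\Theta_s|$ is $\preceq s^{-d-4}$ times the number of pairs $x,y\in sA$ that are joined in $\F$ by a path leaving $B(o,S)$.

Generate the futures of $x$ and $y$ from independent random walks by Wilson's algorithm \cite{BLPS}. For such a path to exist, one walk must meet the other after it has left $B(o,S)$. Independent walks from $u$ and $v$ meet with probability $\preceq\langle uv\rangle^{4-d}$, so this has probability $\preceq S^{4-d}$. Therefore
\[
\E|\Theta_s(A)-\tilde\Theta_s|\preceq(s/S)^{d-4}.
\]

A function of the states of $n$ edges of the USF that changes by at most $1$ when one edge is flipped has variance $O(n)$, by the concentration inequality of Pemantle and Peres \cite{PP}. The variable $\tilde\Theta_s$ depends on $O(S^d)$ edges, and flipping one of them changes it by $O(s^{4-d})$. Its variance is thus $\preceq s^{d+1/2}s^{8-2d}\leq s^{-1/2}$. Both error bounds are summable over the powers of $2$, and the Borel--Cantelli lemma completes the proof.
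\end{proof}

\begin{lem}\label{lem:shape}
There are a Euclidean ball $A_0$ centred at the origin and a number $\delta>0$ such that
\[
\limsup_{s\to\infty}\vartheta_s(A_0)\leq\bar m|A_0|-\delta,\qquad\text{whereas}\qquad\liminf_{s\to\infty}\vartheta_s(MA_0)\geq\bar m|A_0|-\delta/2
\]
for every matrix $M$ with $|\det M|=1$ and sufficiently large norm.
\end{lem}

\begin{proof}
Let $A_0$ have radius $2\lambda$, where $\lambda\geq1$ will be chosen below. By Theorem~\ref{thm:BKPS}, the number of vertices of $T_x$ within Euclidean distance $\rho$ of $x$ has mean $\succeq\rho^4$ and second moment $\preceq\rho^8$. Call a tree \emph{large} if it has at least $c(\lambda s)^4$ vertices in $sA_0$. For a small enough constant $c>0$ not depending on $\lambda$, the Paley--Zygmund inequality shows that the expected number of vertices of $sA_0$ in large trees is at least $c|sA_0|$ for large $s$.

Call $x$ \emph{supported} if $T_x$ has mass at least $1$ in $B(x,t)$. Every tree has a neighbour in $\cC$, so we can choose $t$, independently of $\lambda$, such that $x$ is unsupported with probability at most $c/8$. Call a tree \emph{useful} if it is large and at least half of its vertices in $sA_0$ are supported. For large $s$, useful trees contain at least $c|sA_0|/2$ vertices of $sA_0$ in expectation.

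A useful tree $T$ has mass at least $c'|T\cap sA_0|$ within distance $t$ of $sA_0$, where $c'=1/(2|B(o,t)|)$. Choose $\lambda$ with $cc'\lambda^4\geq2$. Then truncation at $s^4$ removes at least half of this mass. The total mass within distance $t$ of the boundary of $sA_0$ is $O(s^{d-1})$, so the first inequality follows.

For the second, use $\min\{a,s^4\}\geq a-a^2/s^4$ and Theorem~\ref{thm:BKPS} to get
\[
\liminf_{s\to\infty}\vartheta_s(MA_0)\geq\bar m|A_0|-C\iint_{MA_0\times MA_0}\|x-y\|^{4-d}\,dx\,dy .
\]
As the norm of $M$ tends to infinity, $MA_0$ keeps its volume and lies in a slab whose width tends to zero. The integral therefore tends to zero.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

The stationary functions to which we shall apply \eqref{eq:BC} and Lemma~\ref{lem:ergodic} form a countable list that depends only on $\bbG$ and $r$. They are indexed by integer parameters such as $L$, $n$ and $K$. We let $\Omega(\bbG,r)$ be the set of forests for which these two statements hold for the whole list, and for which the almost sure statements of Section~\ref{sec:moments} hold for all integer values of the parameters. When $\bbG=\Z^d$, we also require that the averages of $m$ over dilates of any bounded set of positive volume with null boundary converge to $\bar m$. This set has full probability, and the rest of the argument is deterministic.

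Let $\F_i\in\Omega(\bbG_i,r_i)$, let $d=d_1\geq d_2\geq9$, and let $\phi:\cC_{r_1}(\F_1)\to\cC_{r_2}(\F_2)$ be an injective graph homomorphism. Note that $\phi$ maps rigid sets to rigid sets. For an edge $e$ of the first component graph, write $y_e=\ell(\phi(e))\in\bbV_2$.

Put $q=d+1$ and $K=16q+8$. Fix $L\geq2t_0$ large enough for Lemma~\ref{lem:giant} and Proposition~\ref{prop:perc} to hold in $\bbG_1$, and put $n=2|B(o_1,3L)|\,|B(o_1,r_1)|$, so that $|F_u|\leq n/2$ for every good $u$. Let $w=w_{n,K}$ be the function on $\bbV_2$ defined from $\F_2$. By Proposition~\ref{prop:local}, $\E w^{2q}<\infty$.

\subsection{Construction of the map}

\begin{lem}\label{lem:core}
For each good $u\in\bbV_1$ we can choose a subgraph $G_u$ of $F_u$ and an edge $e_u$ of $G_u$ so that, with $\Psi(u)=y_{e_u}$, the following hold.
\begin{enumerate}
\item The trees of $G_u$ cover all but $L^{d-1/8}$ vertices of $B(u,L)$. Every edge that joins two of these trees and has a contact in $B(u,L)$ belongs to $G_u$.
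\item We have $\dist(y_e,\Psi(u))\leq n\,w(\Psi(u))$ for every edge $e$ of $G_u$.
\item If $u,u'$ are good and $\dist(u,u')\leq t_0$, then
\[\dist(\Psi(u),\Psi(u'))\leq3n\max\{w(\Psi(u)),w(\Psi(u'))\}.\]
\end{enumerate}
\end{lem}

\begin{proof}
Clusters and split trees refer to the points $y_e$ throughout. Let $w_u$ be the minimum of $w(y_e)$ over $e\in F_u$, and let $S_u$ be the set of trees of $F_u$ that are split at scale $w_u$. Since $\phi(F_u)$ is rigid, $|S_u|\leq K$. Put $G_u=G_u(S_u)$. By (b) this connected graph has at least two vertices, and we let $e_u$ be any of its edges. Part (1) follows from Lemma~\ref{lem:giant}. No tree of $G_u$ is split, so all the edges of $G_u$ lie in one $w_u$-cluster. This gives (2), since $w_u\leq w(\Psi(u))$.

For (3), the balls $B(u,L)$ and $B(u',L)$ both contain $B(u,L/2)$. By Lemma~\ref{lem:giant} and (b), for every set $S$ of at most $2K$ trees, the graphs $G_u(S)$ and $G_{u'}(S)$ have at least two common trees. In particular $F_u\cup F_{u'}$ is rigid, by Lemma~\ref{lem:union}.

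Let $W=\max\{w(\Psi(u)),w(\Psi(u'))\}$, and let $S$ be the set of trees of $F_u\cup F_{u'}$ that are split at scale $W$. Then $|S|\leq K$. The graph $G_u(S)\cup G_{u'}(S)$ is connected and contains no split tree, so its edges lie in one $W$-cluster. The graph $G_u(S\cup S_u)$ is contained in both $G_u(S)$ and $G_u$, because it is connected and has a tree in common with each of them. So $G_u(S)$ has an edge $e$ with $\dist(y_e,\Psi(u))\leq nW$. Similarly, $G_{u'}(S)$ has an edge $e'$ with $\dist(y_{e'},\Psi(u'))\leq nW$. Since $\dist(y_e,y_{e'})\leq nW$, part (3) follows.
\end{proof}

We now define
\[
\Phi(x)=\Psi(\bar x)\qquad(x\in\bbV_1),
\]
with $\bar x$ as in Proposition~\ref{prop:perc}. Let $g(x)=\max_{x'\sim x}\dist(\Phi(x),\Phi(x'))$. By Proposition~\ref{prop:perc}, Lemma~\ref{lem:core}(3) and H\"older's inequality,
\begin{equation}\label{eq:gradient}
g(x)^q\preceq D(x)^{dq}\sum_{u\in\cG\cap B(x,D(x))}w(\Psi(u))^q .
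\end{equation}
Put $N(u)=\sum_{x:\,\dist(x,u)\leq D(x)}D(x)^{dq}$ and $\mu(u)=\mu_{3L}(u)$. Both functions are stationary and have all moments finite, by Minkowski's inequality and \eqref{eq:mu} respectively.

Since $\phi$ is injective, boundedly many edges $e$ have a given value of $y_e$. Each of them equals $e_u$ for $O(\mu(e))$ vertices $u$, and each such $u$ has $\mu(u)\geq\mu(e)$. Hence $\sum_{u:\,\Psi(u)=y}1/\mu(u)\preceq1$ for every $y$. By the Cauchy--Schwarz inequality, for every finite $U\subset\cG$ and every $h:\bbV_2\to[0,\infty)$,
\begin{equation}\label{eq:transfer}
\sum_{u\in U}N(u)h(\Psi(u))\preceq\Bigl(\sum_{u\in U}N(u)^2\mu(u)\Bigr)^{1/2}\Bigl(\sum_{y\in\Phi(U)}h(y)^2\Bigr)^{1/2}.
\end{equation}
The first factor involves only $\F_1$. This inequality is what lets us avoid any assumption on the joint behaviour of the two forests.

\subsection{The map is Lipschitz at large scales}

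\begin{prop}\label{prop:lip}
There is a constant $C$, not depending on $\F_1,\F_2$ or $\phi$, such that
\begin{equation}\label{eq:lip}
\dist(\Phi(x),\Phi(y))\leq C\dist(x,y)+o(R)\qquad\text{uniformly in }x,y\in B(o_1,R),
\end{equation}
and such that, for all large $R$ and all finite $Y\subset\bbV_2$,
\begin{equation}\label{eq:volume}
|\{x\in B(o_1,R):\Phi(x)\in Y\}|\leq CR^{d/2}|Y|^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
We begin with a crude bound, in which the constants may depend on everything. By \eqref{eq:BC} we have $w(y)\preceq1+|y|^{1/2}$. So Lemma~\ref{lem:core}(3) shows that $|\Psi(u)|^{1/2}$ changes by a bounded amount when $u\in\cG$ moves a distance of at most $t_0$. By Proposition~\ref{prop:perc} and \eqref{eq:BC}, the vertex $\bar x$ can be reached from $\bar o_1$ in $O((1+|x|)^d)$ such steps. Hence $|\Phi(x)|\preceq(1+|x|)^{2d}$.

Now fix $A\geq1$, let $|x_0|\leq A\rho$, and put
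\[
b(\rho)=1+\rho^{-1}\max_{x\in B(x_0,\rho)}\dist(\Phi(x),\Phi(x_0)).
\]
The constants below depend only on $\bbG_i$, $r_i$ and $L$, but how large $\rho$ must be may depend on $A$, the forests and $\phi$.

We use the standard chaining proof of Morrey's inequality \cite{HK}. For $x\in B(x_0,\rho)$, take independent uniform points in $\{x\}$, in each ball $B(x,2^j)$ with $1\leq2^j\leq\rho$, and in $B(x_0,3\rho)$. By \eqref{eq:poincare} and H\"older's inequality, the expected distance between the images of consecutive points at scale $2^j$ is $\preceq2^{j(1-d/q)}(\sum_{B(x_0,6\rho)}g^q)^{1/q}$. Since $q>d$, we can sum over $j$. Doing the same for $x_0$ gives
\begin{equation}\label{eq:morrey}
b(\rho)\preceq1+\Bigl(\rho^{-d}\sum_{x\in B(x_0,6\rho)}g(x)^q\Bigr)^{1/q}.
\end{equation}
For large $\rho$ we have $D\leq\rho$ on $B(x_0,6\rho)$, by \eqref{eq:BC}. So \eqref{eq:gradient}, \eqref{eq:transfer} and Lemma~\ref{lem:ergodic} give
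\begin{equation}\label{eq:energy}
\sum_{x\in B(x_0,6\rho)}g(x)^q\preceq\rho^{d/2}\Bigl(\sum_{y\in B(\Phi(x_0),\,7\rho\,b(7\rho))}w(y)^{2q}\Bigr)^{1/2}.
\end{equation}

Suppose first that $x_0=o_1$. For large $\rho$, Lemma~\ref{lem:ergodic} applies to the last sum and bounds it by a constant multiple of $(\rho\,b(7\rho))^{d_2}\leq(\rho\,b(7\rho))^d$. Since $d/(2q)\leq1/2$, we obtain from \eqref{eq:morrey} and \eqref{eq:energy} that
\[
b(\rho)\leq C_1\,b(7\rho)^{1/2}
\]
for all large $\rho$, where $C_1\geq1$. Iterating gives $b(\rho)\leq C_1^2\,b(7^j\rho)^{2^{-j}}$ for every $j$. The crude bound shows that the last factor tends to $1$, so $b(\rho)\leq C_1^2$.

In particular, $|\Phi(x_0)|\preceq A\rho$ whenever $|x_0|\leq A\rho$ and $\rho$ is large. So Lemma~\ref{lem:ergodic} applies to the sum in \eqref{eq:energy} for all such $x_0$, and the same iteration gives $b(\rho)\leq C_1^2$ for them too. Taking $x_0=x$, $A=1/\eps$ and $\rho=\max\{\dist(x,y),\eps R\}$, with $\eps>0$ arbitrary, proves \eqref{eq:lip}.

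Finally, at most $N(u)$ vertices $x$ have $\bar x=u$. So \eqref{eq:volume} follows from \eqref{eq:transfer} and Lemma~\ref{lem:ergodic}, with $U=\cG\cap B(o_1,2R)$ and $h$ the indicator of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
By \eqref{eq:lip}, $\Phi$ maps $B(o_1,R)$ into a ball of radius $O(R)$. Taking $Y$ to be this ball in \eqref{eq:volume} gives $R^{d_1}\preceq R^{d_2}$, so $d_1=d_2=d$.

Rescale both graphs by $R$ and pass to the limit along a nonprincipal ultrafilter. By \eqref{eq:lip}, $\Phi$ induces a Lipschitz map between the asymptotic cones. We claim that the image of the closed unit ball has positive $d$-dimensional Hausdorff measure. Otherwise, by compactness, it could be covered by finitely many open balls whose radii satisfy $\sum_i\rho_i^d\leq\eps$. Then $|\Phi(B(o_1,R))|\preceq\eps R^d$ for arbitrarily large $R$, which contradicts \eqref{eq:volume} when $\eps$ is small.

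We therefore have a Lipschitz map $N(\bbG_1)\to N(\bbG_2)$ whose image has positive $d$-dimensional measure. By Pansu's theorem \cite{Pan89}, it has a differential almost everywhere, and this differential is a graded homomorphism. By the area formula \cite{Mag}, the image would be null if the differential were almost everywhere noninjective. So there is an injective graded homomorphism $N(\bbG_1)\to N(\bbG_2)$. It is onto, because the two groups have the same homogeneous dimension.
\end{proof}

\subsection{The map follows the trees}
We now know that $d_1=d_2$. By \eqref{eq:lip} and \eqref{eq:volume},
\begin{equation}\label{eq:pullback}
\text{if $h$ is tight on $\bbV_2$, then $h\circ\Phi$ is tight on $\bbV_1$.}
\end{equation}
For $t\geq0$, let $h_t(x)$ be the maximum of $\dist(\Phi(x),y_e)$ over the edges $e$ that have a contact in $B(x,t)$, or $0$ if there are none.

\begin{lem}\label{lem:track}
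The function $h_t$ is tight for every $t$.
\end{lem}

\begin{proof}
Let $\eps>0$. Choose $t'\geq t$ so that the set of $x$ with $D(x)+3L>t'$ has upper density at most $\eps$. Repeat the construction of $\Phi$ with a much larger parameter $L'$, and mark the resulting objects with primes. Say that $u\in\cG'$ \emph{covers} $x$ if $B(x,t')\subseteq B(u,L')$ and every vertex of $B(x,t')$ belongs to a tree of $G'_u$.

Suppose that $u$ covers $x$ and that $D(x)+3L\leq t'$. By Lemma~\ref{lem:core}(1), every edge with a contact in $B(x,t')$ belongs to $G'_u$. These edges include $e_{\bar x}$, which defines $\Phi(x)$, and all the edges in the definition of $h_t(x)$. So Lemma~\ref{lem:core}(2) gives
\[
h_t(x)\leq2n'\,w'(\Psi'(u)).
\]

Let $U=\{u\in\cG':w'(\Psi'(u))\leq\tau\}$. By Lemma~\ref{lem:core}(1), each $u\in U$ covers all but $O(L'^{\,d-1/8})$ vertices of $B(u,L'/2)$, where the constant depends on $t'$ but not on $L'$. Counting the pairs $(x,u)$ at distance at most $L'/2$ shows that the upper density of the vertices not covered by any $u\in U$ is at most the upper density of $\bbV_1\setminus U$ plus $O(L'^{\,-1/8})$.

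Choose $L'$ so large that this last term and the upper density of $\bbV_1\setminus\cG'$ are both at most $\eps$. This is possible by Proposition~\ref{prop:perc} and Lemma~\ref{lem:ergodic}. The function $w'\circ\Phi'$ is tight by \eqref{eq:pullback} and equals $w'\circ\Psi'$ on $\cG'$, so we can then choose $\tau$ so that $\cG'\setminus U$ has upper density at most $\eps$. Thus $h_t\leq2n'\tau$ outside a set of upper density at most $4\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By symmetry we may assume that $d_1\geq d_2$, and then $d_1=d_2$ by Theorem~\ref{thm:cone}. If some edge at $T_x$ has a contact in $B(x,t)$, then $\dist(\Phi(x),\phi(T_x))\leq h_t(x)+r_2$. The least such $t$ is a finite stationary function of $x$, and so is tight. Together with Lemma~\ref{lem:track}, this shows that $\Phi$ induces $\phi$.

Apply the construction to $\phi^{-1}$, obtaining a map $\Phi^*$ and tight functions $h^*_t$. Let $x\in\bbV_1$ and $e=e_{\bar x}$. The edge $\phi(e)$ has a contact in $B(\Phi(x),r_2)$, so
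\[
\dist\bigl(\Phi^*(\Phi(x)),\ell(e)\bigr)\leq h^*_{r_2}(\Phi(x)),
\]
which is tight by \eqref{eq:pullback}. The edge $e$ has a contact in $B(x,D(x)+3L)$, and all edges have finitely many contacts. So $\dist(x,\ell(e))$ is bounded by a finite stationary function. Hence $\dist(\Phi^*(\Phi(x)),x)$ is tight.

It follows that for every $\eps>0$ there is a $t$ such that, for large $R$, every ball of radius $\eps R$ centred in $B(o_1,R)$ contains a vertex that $\Phi^*\circ\Phi$ moves by at most $t$. Applying \eqref{eq:lip} to $\Phi$ and $\Phi^*$, we get
\[
\max_{x\in B(o_1,R)}\dist(\Phi^*(\Phi(x)),x)=o(R).
\]
The same holds with the roles of the two graphs exchanged. The upper bound in the theorem is \eqref{eq:lip}. The lower bound follows from \eqref{eq:lip} for $\Phi^*$ and the last display, and the final assertion follows from the corresponding statement for $\Phi\circ\Phi^*$.
\end{proof}

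\subsection{The Euclidean case}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Take $\Omega=\Omega(\Z^d,r)$, and let $\Phi$ and $\Phi^*$ be as above. By Theorem~\ref{thm:general} and the Arzel\`a--Ascoli theorem, every sequence of powers of $2$ tending to infinity has a subsequence $(R_j)$ along which the maps $x\mapsto R_j^{-1}\Phi(\lfloor R_jx\rfloor)$ converge locally uniformly to a bi-Lipschitz homeomorphism $F$ of $\R^d$. The rescalings of $\Phi^*$ then converge to $F^{-1}$. It suffices to prove that every such $F$ is an isometry. We use superscripts to indicate which forest is meant.

We first claim that, for every ellipsoid $A$,
\begin{equation}\label{eq:mass}
\sum_T\bigl|m^1_T(R_jA)-m^2_{\phi(T)}(R_jF(A))\bigr|=o(R_j^d),
\end{equation}
where $T$ ranges over the trees of $\F_1$. For each $x$, consider the edges $e$ having a contact that contains $x$. The distance from $x$ to the farthest contact of such an edge $e$ is a tight function of $x$. So is the distance from $\Phi(x)$ to the farthest contact of $\phi(e)$, by Lemma~\ref{lem:track} and \eqref{eq:pullback}. The sets $A$ and $F(A)$ have null boundary. Consequently, among the edges $e$ with a contact meeting $R_jA$, all but $o(R_j^d)$ have the property that all contacts of $e$ lie in $R_jA$ and all contacts of $\phi(e)$ lie in $R_jF(A)$. By symmetry, the same is true among the edges $e$ for which $\phi(e)$ has a contact meeting $R_jF(A)$. An edge with this property deposits exactly the same mass on both sides of \eqref{eq:mass}, and any other edge contributes at most $2$ to the sum. This proves the claim.

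Summing the masses in \eqref{eq:mass} gives $\bar m|A|=\bar m|F(A)|$, so $F$ preserves volume. Let $x_0$ be a point at which $F$ is differentiable, with differential $M$. Then $|\det M|=1$. Let $A$ be an ellipsoid centred at the origin, and let $\eps$ be a negative power of $2$. Applying \eqref{eq:mass} to $x_0+\eps A$ gives
\[
\Theta^1_{\eps R_j}\bigl(\eps^{-1}x_0+A\bigr)-\Theta^2_{\eps R_j}\bigl(\eps^{-1}F(x_0+\eps A)\bigr)\longrightarrow0\qquad\text{as }j\to\infty .
\]
The volume of the symmetric difference of $\eps^{-1}F(x_0+\eps A)$ and $\eps^{-1}F(x_0)+MA$ tends to zero with $\eps$. So \eqref{eq:cont}, Lemma~\ref{lem:lln}, and the asymptotic translation invariance of $\vartheta_s$ yield
\[
\lim_{\eps\to0}\limsup_{j\to\infty}\bigl|\vartheta_{\eps R_j}(A)-\vartheta_{\eps R_j}(MA)\bigr|=0 .
\]
By a diagonal argument over a countable dense family of centred ellipsoids, and by \eqref{eq:cont}, there is a sequence $s_j\to\infty$ along which $\vartheta_{s_j}$ converges on all centred ellipsoids to a limit $\vartheta$ satisfying $\vartheta(MA)=\vartheta(A)$ for every $A$.

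Let $H$ be the group of matrices of determinant $\pm1$ that preserve $\vartheta$. It contains $M$ and all signed permutation matrices, and it is bounded by Lemma~\ref{lem:shape}. A bounded group of matrices preserves an inner product, and the only inner products preserved by the signed permutations are the multiples of the standard one. Hence $M$ is orthogonal.

Thus the Lipschitz map $F$ has an orthogonal differential almost everywhere, and so is $1$-Lipschitz. The same argument applies to $F^{-1}$. Therefore $F$ is an isometry.
\end{proof}

\section{Closing remarks and open problems}\label{sec:closing}

\subsection{Finer reconstruction}
We have shown that component graphs of graphs with different asymptotic cones are not isomorphic. This confirms only part of the expectation of Hutchcroft and Peres that different transitive graphs have non-isomorphic component graphs. For example, our theorems do not separate two Cayley graphs of $\Z^d$.

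\begin{question}
When $d\geq9$, does the component graph determine $\bbG$ up to quasi-isometry, or even up to isomorphism?
\end{question}

The proof of Theorem~\ref{thm:euclid} gives no rate of convergence. It also allows the approximating isometry to drift slowly with the scale.

\begin{question}
In Theorem~\ref{thm:euclid}, is $\Phi$ within a polylogarithmic distance of a single automorphism of $\Z^d$?
\end{question}

\subsection{Other dimensions}
The hypothesis $d_1\geq d_2$ in Theorem~\ref{thm:cone} was used to close the iteration in Proposition~\ref{prop:lip}. We do not know whether a component graph can be embedded in one of higher dimension. For $5\leq d\leq8$ the component graph carries no information, but the component hypergraph of \cite{HP}, which records the sets of trees that meet a common set of small diameter, is not complete. It would be interesting to know for which ranges it determines the geometry.

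\begin{thebibliography}{99}

\bibitem{Aus} T. Austin, Integrable measure equivalence for groups of polynomial growth, \emph{Groups Geom. Dyn.} 10 (2016).

\bibitem{BKPS} I. Benjamini, H. Kesten, Y. Peres, and O. Schramm, Geometry of the uniform spanning forest: transitions in dimensions $4,8,12,\dots$, \emph{Ann. of Math.} 160 (2004).

\bibitem{BLPS} I. Benjamini, R. Lyons, Y. Peres, and O. Schramm, Uniform spanning forests, \emph{Ann. Probab.} 29 (2001).

\bibitem{Cor} Y. Cornulier, On sublinear bilipschitz equivalence of groups, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 52 (2019).

\bibitem{FM} T. Feder and M. Mihail, Balanced matroids, \emph{Proc. 24th ACM Symposium on Theory of Computing} (1992).

\bibitem{HK} P. Haj{\l}asz and P. Koskela, Sobolev met Poincar\'e, \emph{Mem. Amer. Math. Soc.} 145 (2000).

\bibitem{Hind} T. Hutchcroft, Indistinguishability of collections of trees in the uniform spanning forest, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020).

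\bibitem{Huniv} T. Hutchcroft, Universality of high-dimensional spanning forests and sandpiles, \emph{Probab. Theory Related Fields} 176 (2020).

\bibitem{HP} T. Hutchcroft and Y. Peres, The component graph of the uniform spanning forest: transitions in dimensions $9,10,11,\dots$, \emph{Probab. Theory Related Fields} 175 (2019); arXiv:1702.05780.

\bibitem{LLP} X. Li, R. Liu, and Y. Peres, Random walk on an induced component of the uniform spanning forest, arXiv:2611.34095.

\bibitem{Lin} E. Lindenstrauss, Pointwise theorems for amenable groups, \emph{Invent. Math.} 146 (2001).

\bibitem{LY} L. Lov\'asz and Y. Yemini, On generic rigidity in the plane, \emph{SIAM J. Algebraic Discrete Methods} 3 (1982).

\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{LPS} R. Lyons, Y. Peres, and X. Sun, Induced graphs of uniform spanning forests, arXiv:1812.03127.

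\bibitem{Mag} V. Magnani, Differentiability and area formula on stratified Lie groups, \emph{Houston J. Math.} 27 (2001).

\bibitem{Pan83} P. Pansu, Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es, \emph{Ergodic Theory Dynam. Systems} 3 (1983).

\bibitem{Pan89} P. Pansu, M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un, \emph{Ann. of Math.} 129 (1989).

\bibitem{Pem} R. Pemantle, Choosing a spanning tree for the integer lattice uniformly, \emph{Ann. Probab.} 19 (1991).

\bibitem{PP} R. Pemantle and Y. Peres, Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures, \emph{Combin. Probab. Comput.} 23 (2014).

\bibitem{Rath} B. R\'ath, A short proof of the phase transition for the vacant set of random interlacements, \emph{Electron. Commun. Probab.} 20 (2015).

\bibitem{SS} S. Shelah and J. Spencer, Zero-one laws for sparse random graphs, \emph{J. Amer. Math. Soc.} 1 (1988).

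\bibitem{Tes} R. Tessera, Volume of spheres in doubling metric measured spaces and in groups of polynomial growth, \emph{Bull. Soc. Math. France} 135 (2007).

\bibitem{Tim} \'A. Tim\'ar, Cutsets in infinite graphs, \emph{Combin. Probab. Comput.} 16 (2007).

\bibitem{Tro} V. I. Trofimov, Graphs with polynomial growth, \emph{Math. USSR-Sb.} 51 (1985).

\end{thebibliography}

\end{document}
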